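\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Finitely Sheeted Multi-Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to unitary equivalence all commuting $n$-tuples of isometries whose product is a shift of finite multiplicity. The invariants are a bordered Riemann surface carrying $n$ inner functions, a flat unitary bundle, and a space of jets at each singular point. This is a special case of a classification of the tuples in which $V_1$ is a shift of any multiplicity and the other isometries are algebraic over $H^\infty(V_1)$. That class contains every tuple in which $V_1$ is a shift of finite multiplicity, and every pair of commuting shifts satisfying a polynomial equation. We also answer a question of Timko by showing that virtually similar tuples of shifts of finite multiplicity are virtually unitarily equivalent.
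\end{abstract}

\maketitle

\section{Introduction}

A unilateral shift is determined by its multiplicity. For an $n$-isometry, that is, an $n$-tuple $(V_1,\dots,V_n)$ of commuting isometries, the classical substitute is the model of Berger, Coburn and Lebow \cite{BCL}. It replaces the tuple by a system of unitary operators and projections on $\ker(V_1\cdots V_n)^*$. For $n\ge3$ these operators are subject to relations which are hard to solve, even in finite dimensions. Bercovici, Douglas and Foias \cite{BDF} found an explicit classification when $V_1$ is a shift of multiplicity one. They showed that, after reordering, this covers the irreducible tuples without scalar entries whose product has multiplicity at most $2n-1$, and they proposed the problem of treating every finite multiplicity.

Later work connected this problem with the distinguished varieties of Agler and McCarthy \cite{AM}, and led to classifications for coarser equivalence relations. Two tuples are \emph{virtually unitarily equivalent} (respectively, \emph{virtually similar}) if each is unitarily equivalent (respectively, similar) to the restriction of the other to an invariant subspace of finite codimension. Agler, Knese and McCarthy \cite{AKM} proved that a nearly cyclic algebraic pair of shifts is determined by its minimal polynomial up to virtual unitary equivalence, and Timko \cite{T1} treated cyclic $n$-tuples. Wijesooriya \cite{Wij} studied the ranks of an algebraic pair along the components of its variety, and Das, Kumar and Sau \cite{DKS} described the joint spectrum. The closest result to ours is Timko's classification \cite{T2} of tuples of shifts of finite multiplicity up to virtual similarity. He left open whether virtual similarity implies virtual unitary equivalence, a question he traces to \cite{AKM}.

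In this paper we obtain a classification up to unitary equivalence itself, for a larger class. We call an $n$-isometry \emph{finitely sheeted} if $V_1$ is a shift and each $V_j$ satisfies an equation
\[
a_0(V_1)+a_1(V_1)V_j+\dots+a_l(V_1)V_j^l=0,
\]
where the functions $a_i\in H^\infty$ are not all zero. Algebraic pairs of shifts of arbitrary multiplicity have this property. By the Cayley--Hamilton theorem, so does every tuple in which $V_1$ is a shift of finite multiplicity.

Section 2 describes models on branched coverings of the disk, which may have infinite genus. In Section 3 we show that each finitely sheeted $n$-isometry has exactly one such model (Theorem \ref{main}). The model involves a flat unitary bundle and a subspace of its Hardy space. In Section 4 we show that every bundle occurs, and we list the possible subspaces when a certain discriminant has no singular inner factor (Theorem \ref{glue}). Example \ref{sing} shows that the list need not be complete without this condition. The condition always holds in the problem of \cite{BDF}, which is solved in Section 5 (Theorem \ref{finite}). Section 6 contains the affirmative answer to Timko's question (Corollary \ref{timko}).

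Several of the methods have a history. The construction of a flat bundle by applying the Beurling--Lax--Halmos theorem on the universal cover is due to Abrahamse and Douglas \cite{AD}, and was carried over to finite Riemann surfaces in \cite{T2}. Yakubovich's structure theory \cite{Y} for subnormal operators with self-commutator of finite rank, which combines bundle shifts with finite-dimensional modifications, is a one-operator precedent for Theorem \ref{finite}. The existence of bounded sections on infinitely connected surfaces was studied by Widom \cite{Wid}; we construct them by Poincar\'e series, as in \cite{EM,Pom}. Section 6 uses a matrix version of the extremal method of Ahlfors \cite{Ahl}.

\section{Model Multi-Isometries on Riemann Surfaces}

Hilbert spaces are separable and subspaces are closed. We write $\mu_z$ for the Poisson measure on $\T$ of a point $z\in\D$, and $\mu=\mu_0$. The field of fractions of $H^\infty$ is denoted by $\K$. A discrete subset of $\D$ is understood to have no accumulation point in $\D$.

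A bounded holomorphic operator function is inner if its strong boundary values are isometries almost everywhere. By the Beurling--Lax--Halmos theorem \cite{NF}, every shift invariant subspace of $H^2(\fE)$ has the form $\Psi H^2(\fF)$, where $\Psi$ is inner and is unique up to a constant unitary right factor. We also use the standard properties of composition with a nonconstant scalar inner function $b$. It is bounded on $H^2(\fE)$ and preserves outer functions, preimages of null sets in $\T$ are null, and the boundary value of $F\circ b$ at $\eta$ is $F(b(\eta))$ for almost every $\eta$.

A \emph{spectral surface} is a pair $(R,\varphi)$, where $R$ is a Riemann surface with components $R_1,\dots,R_s$, and $\varphi=(\varphi_1,\dots,\varphi_n):R\to\C^n$ is a holomorphic map with the following properties:
\begin{itemize}
\item[(a)] $\pi=\varphi_1$ is a proper branched covering of $\D$, with $d<\infty$ sheets;
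\item[(b)] if $\tau_k:\D\to R_k$ is a universal covering map, then each $\varphi_j\circ\tau_k$ is an inner function, possibly constant;
\item[(c)] $\varphi$ takes $d$ distinct values on some fiber of $\pi$.
\end{itemize}
An isomorphism of spectral surfaces is a biholomorphic map $\iota$ such that $\varphi'\circ\iota=\varphi$. By (c), there is at most one isomorphism between two spectral surfaces.

Let $d_k$ be the number of sheets of $R_k$, let $\Gamma_k$ be the deck group of $\tau_k$, and set $b_k=\pi\circ\tau_k$. We drop the index $k$ when working on one component. Sums and products over a fiber of $\pi$ count multiplicities, and $a(\pi)$ stands for $a\circ\pi$. Note that (a) already implies that $b$ is inner. Indeed, if $b$ had a radial limit in $\D$, then $\tau$ would converge in $R$ along that radius, which is impossible for a covering map.

Fix a polynomial $t$ in $\varphi_1,\dots,\varphi_n$ which takes $d$ distinct values on some fiber, and set
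\[
q(z,w)=\prod_{\pi(p)=z}(w-t(p)).
\]
The coefficients of $q$ are in $H^\infty$, and its discriminant $\delta\in H^\infty$ is not zero. We denote by $\theta$ the inner factor of $\delta$. The branch values of $\pi$ are zeros of $\delta$, so there is a Blaschke product $B$ whose zeros are simple and are exactly these values. Lagrange interpolation along the fibers shows that every $g\in H^\infty(R)$ satisfies
\begin{equation}\label{lag}
\delta(\pi)g=\sum_{i=0}^{d-1}a_i(\pi)t^i\quad\text{for some }a_i\in H^\infty.
\end{equation}

A \emph{flat unitary bundle} $E$ over $R$ is given by unitary representations $\rho_k$ of the groups $\Gamma_k$ on Hilbert spaces $\fF_k$. Its ranks are the numbers $r_k=\dim\fF_k$, and we require $1\le r_k\le\infty$. A holomorphic section $f$ is described on each component by its lift $\widetilde f:\D\to\fF$, which satisfies $\widetilde f\circ\gamma=\rho(\gamma)\widetilde f$ for $\gamma\in\Gamma$. A \emph{flat map} $E\to E'$ is a family of operators intertwining $\rho_k$ with $\rho'_k$. The function
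\[
u_f(z)=\sum_{\pi(p)=z}\|f(p)\|^2
\]
is continuous and subharmonic in $\D$. We let $H^2(E)$ consist of the sections for which
\[
\|f\|^2=\lim_{r\uparrow1}\int_\T u_f(r\zeta)\,d\mu(\zeta)<\infty.
\]
For each $p\in R_k\cap\pi^{-1}(0)$ choose $\lambda_p\in\tau_k^{-1}(p)$, and set $\omega_k=\sum_p\mu_{\lambda_p}$. This measure is boundedly equivalent to $\mu$.

\begin{lem}\label{norm}
A holomorphic section $f$ is in $H^2(E)$ if and only if $\widetilde f_k\in H^2(\fF_k)$ for all $k$. In this case $\|f\|^2=\sum_k\int_\T\|\widetilde f_k\|^2\,d\omega_k$.
\end{lem}

\begin{proof}
Suppose that $r\T$ contains no branch value, and let $h_r$ solve the Dirichlet problem on $\pi^{-1}(r\D)$ with boundary values $\|f(p)\|^2$. The sum of $h_r$ over the fibers is harmonic in $r\D$ with boundary values $u_f$. Therefore
\[
\int_\T u_f(r\zeta)\,d\mu(\zeta)=\sum_{\pi(p)=0}h_r(p).
\]
On each component, $h_r$ increases either to infinity or to the least harmonic majorant $h$ of $\|f(p)\|^2$. The least harmonic majorant of $\|\widetilde f\|^2$, when it exists, is $\Gamma$-invariant. Thus it exists exactly when $h$ does, and it equals $h\circ\tau$. For $\widetilde f\in H^2(\fF)$ this majorant is the Poisson integral of $\|\widetilde f\|^2$.
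\end{proof}

It follows that $H^2(E)$ is a Hilbert space on which multiplication by each $\varphi_j$ is isometric. Multiplication by $\pi$ is a shift, since $\pi$ has a zero on every component. A subspace $\fM\subset H^2(E)$ is \emph{invariant} if $\varphi_j\fM\subset\fM$ for all $j$. It is \emph{outer} if, for each $k$, the smallest shift invariant subspace containing $\{\widetilde f_k:f\in\fM\}$ is $H^2(\fF_k)$. In that case the values of $\fM$ are dense in each fiber $E_p$.

We call $(R,\varphi,E,\fM)$ a \emph{model quadruple} if $\fM$ is invariant and outer. The associated $n$-isometry consists of the operators of multiplication by $\varphi_1,\dots,\varphi_n$ on $\fM$. It is finitely sheeted, because the polynomial $\prod_{\pi(p)=z}(w-\varphi_j(p))$ has coefficients in $H^\infty$.

\section{The Invariants of Finitely Sheeted Multi-Isometries}

Let $(V_1,\dots,V_n)$ be finitely sheeted, on a nonzero space. We may assume that $V_1$ is the shift on $H^2(\fE)$, so that $V_j$ is multiplication by an inner function $\Theta_j$. For almost every $\zeta\in\T$, the commuting isometries $\Theta_j(\zeta)$ are annihilated by nonzero polynomials, and hence they are unitary.

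We say that a spectral surface $(R,\varphi)$ \emph{belongs to} the $n$-isometry if there is a meromorphic $\mathfrak L(\fE)$-valued function $P$ on $R$, not identically zero on any component, such that
\begin{equation}\label{res}
\sum_{\pi(p)=z}P(p)=I,\qquad P(p)P(p')=0,\qquad \Theta_j(z)=\sum_{\pi(p)=z}\varphi_j(p)P(p)
\end{equation}
for $z$ outside a discrete set and distinct $p,p'\in\pi^{-1}(z)$. If $T$ is obtained by substituting the $\Theta_j$ in the polynomial $t$, we then have $q(z,T(z))=0$ and
\begin{equation}\label{proj}
P(p)=\prod_{\pi(p')=z,\ p'\ne p}\frac{T(z)-t(p')}{t(p)-t(p')},\qquad z=\pi(p),\quad\delta(z)\ne0.
\end{equation}
This formula shows that $\delta(\pi)P$ is bounded.

\begin{lem}\label{surface}
Up to isomorphism, exactly one spectral surface belongs to a finitely sheeted $n$-isometry.
\end{lem}

\begin{proof}
The commutative algebra $L=\K[\Theta_1,\dots,\Theta_n]$ has finite dimension $d$ over $\K$. Its elements have normal boundary values, so it has no nonzero nilpotents. Thus $L$ is a product of fields of characteristic zero, and it has $d$ distinct $\K$-homomorphisms into an algebraic closure of $\K$. For generic $c_j\in\C$, these take distinct values at $T=\sum c_j\Theta_j$. It follows that $L=\K[T]$, and that the monic minimal polynomial $q$ of $T$ over $\K$ has degree $d$ and nonzero discriminant $\delta$. Write $\Theta_j(z)=Q_j(z,T(z))$ with $Q_j\in\K[w]$.

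Since $I,T,\dots,T^{d-1}$ are independent over $\K$, there are vectors $e_i,e_i'\in\fE$ such that $\det[\langle T(z)^le_i,e_i'\rangle]_{i,l=0}^{d-1}$ is not identically zero. Hence $q(z,\cdot)$ is the minimal polynomial of $T(z)$ for $z$ outside a discrete set. Its roots are then eigenvalues of $T(z)$, so they are uniformly bounded, and $q$ has coefficients in $H^\infty$.

Let $\pi:R\to\D$ be the $d$-sheeted branched covering defined by the equation $q(\pi,t)=0$. Set $\varphi_j=Q_j(\pi,t)$, and define $P$ by \eqref{proj}. Then $\varphi_1=\pi$, $t=\sum c_j\varphi_j$, the relations \eqref{res} hold, and $P(p)\neq0$ for $\pi(p)$ outside a discrete set. At such points $\varphi_j(p)$ is an eigenvalue of a contraction, so $\varphi_j$ is holomorphic and bounded by one. On a given component, choose $e\in\fE$ such that the bounded function $F=(\delta\circ b)(P\circ\tau)e$ is not zero. Taking norms of boundary values in $(\Theta_j\circ b)F=(\varphi_j\circ\tau)F$, we see that $\varphi_j\circ\tau$ is inner. This proves existence.

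For any spectral surface belonging to the tuple, and for $z$ outside a discrete set, $\varphi$ maps $\pi^{-1}(z)$ bijectively onto the set of joint eigenvalues of the $\Theta_j(z)$. Two such surfaces are therefore isomorphic over the complement of a discrete set, and the isomorphism extends across the remaining fibers.
\end{proof}

The idempotents $P(p)$ are usually not selfadjoint, but they become so at the boundary. We write $\widetilde P_k=P\circ\tau_k$.

\begin{lem}\label{plan}
The function $\theta(\pi)P$ is bounded, and
\[
\|x\|^2=\sum_k\int_\T\|\widetilde P_k(\eta)x(b_k(\eta))\|^2\,d\omega_k(\eta),\qquad x\in H^2(\fE).
\]
\end{lem}

\begin{proof}
For almost every $\zeta\in\T$ the operator $T(\zeta)$ is normal and is annihilated by $q(\zeta,\cdot)$, which has simple roots. Let $z\to\zeta$ in such a way that $T(z)\to T(\zeta)$ strongly and $q(z,\cdot)\to q(\zeta,\cdot)$. By \eqref{proj}, the $d$ idempotents over $z$ converge strongly to orthogonal projections with sum $I$. This applies along almost every radius, and also along the image under $b$ of almost every radius.

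In particular, the boundary values of $\widetilde P$ are contractions. The function $(\theta\circ b)\widetilde P$ is the quotient of a bounded function by the outer function $(\delta/\theta)\circ b$, so it is bounded.

Both sides of the asserted identity are continuous in $x$, and we may assume that $x$ is bounded. Then $g=\theta(\pi)P\,x(\pi)$ is a bounded section of the trivial bundle with fiber $\fE$. By the first paragraph, $u_g(r\zeta)\to\|x(\zeta)\|^2$ almost everywhere. Thus $\|g\|=\|x\|$, and Lemma \ref{norm} gives the result.
\end{proof}

We can now prove the general classification theorem.

\begin{thm}\label{main}
${}$
\begin{enumerate}
\item Every finitely sheeted $n$-isometry is unitarily equivalent to the $n$-isometry of a model quadruple.
\item Two model quadruples $(R,\varphi,E,\fM)$ and $(R',\varphi',E',\fM')$ give unitarily equivalent $n$-isometries if and only if the spectral surfaces are isomorphic and, after they are identified, there is a flat unitary map $U:E\to E'$ with $U\fM=\fM'$. Every unitary equivalence is the restriction of such a map.
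\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(R,\varphi)$ and $P$ be given by Lemma \ref{surface}. Let $\chi$ be any inner function for which $\chi(\pi)P$ is bounded, for instance $\chi=\theta$. On each component, consider the shift invariant subspace $\fN\subset H^2(\fE)$ generated by the functions
\[
(\chi\circ b)\widetilde P\,(x\circ b),\qquad x\in H^2(\fE).
\]
It is not zero, so $\fN=\Psi H^2(\fF)$ with $\Psi$ inner and $\fF\ne\{0\}$. The generators are $\Gamma$-invariant and $\fN$ is an $H^\infty$-module. Hence composition with $\gamma\in\Gamma$ maps $\fN$ onto itself, and $\Psi\circ\gamma=\Psi\rho(\gamma)^*$ for a unique unitary operator $\rho(\gamma)$. Uniqueness also shows that $\rho$ is a representation. These representations define a bundle $E$, and the equations
\begin{equation}\label{J}
\Psi\,\widetilde{Jx}=(\chi\circ b)\widetilde P\,(x\circ b)
\end{equation}
define a section $Jx\in H^2(E)$. By Lemmas \ref{norm} and \ref{plan}, $J$ is an isometry. By \eqref{res}, $JV_jx=\varphi_jJx$. Finally, the range of $J$ is outer by the definition of $\fN$.

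(2) The condition is clearly sufficient. For necessity, we first show that the boundary norms of a section can be recovered from the $n$-isometry. Given a model quadruple, let $\fE=\fM\ominus\pi\fM$, and let $J:H^2(\fE)\to\fM$ now be the unitary operator provided by the Wold decomposition. Thus
\[
(Jx)(p)=G(p)x(\pi(p)),
\]
where $G(p):\fE\to E_p$ is evaluation at $p$. The corresponding inner functions satisfy
\begin{equation}\label{G}
G(p)\Theta_j(\pi(p))=\varphi_j(p)G(p).
\end{equation}
Since $q(\pi,t)=0$, we have $q(z,T(z))=0$. Define $P$ by \eqref{proj}. The first two relations in \eqref{res} follow at once, and the third follows from \eqref{lag} with $g=\varphi_j$. By \eqref{G}, we have $G(p)=G(p)P(p)$. As $\fM$ is outer, $P$ cannot vanish on a component. So $(R,\varphi)$ is the spectral surface belonging to this $n$-isometry.

We claim that $\|G(p)\|\le1$. Let $e\in\fE$, $z\in\D$, and $\kappa(w)=(1-|z|^2)^{1/2}/(1-\bar zw)$. Subharmonicity gives
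\[
u_e(rz)\le\int_\T|\kappa(\zeta)|^2u_e(r\zeta)\,d\mu(\zeta).
\]
Since $\kappa(r\zeta)\to\kappa(\zeta)$ uniformly, the right hand side tends to $\|J(\kappa e)\|^2=\|e\|^2$. Thus $u_e(z)\le\|e\|^2$, which proves the claim.

Consequently $\|(Jx)(p)\|\le\|P(p)x(\pi(p))\|$. This inequality passes to the boundary values of the lifts. By Lemmas \ref{norm} and \ref{plan}, the squares of the two sides have the same total integral. We conclude that, on every component,
\begin{equation}\label{key}
\|\widetilde{Jx}(\eta)\|=\|\widetilde P(\eta)x(b(\eta))\|\quad\text{for almost every }\eta\in\T.
\end{equation}

Now let $W:\fM\to\fM'$ be a unitary equivalence. It restricts to a unitary operator $W_0:\fE\to\fE'$ such that $WJx=J'(W_0x)$ and $W_0\Theta_j=\Theta_j'W_0$. By Lemma \ref{surface} we may identify the spectral surfaces, and then $W_0P=P'W_0$. Relation \eqref{key} shows that $\|\widetilde{Wf}\|=\|\widetilde f\|$ almost everywhere on $\T$ for $f\in\fM$. By polarization, on each component the map
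\[
\sum_i\lambda^i\widetilde{f_i}(\lambda)\longmapsto\sum_i\lambda^i\widetilde{Wf_i}(\lambda),\qquad f_i\in\fM,
\]
is well defined and isometric on finite sums. Both subspaces are outer, so it extends to a unitary operator $H^2(\fF)\to H^2(\fF')$ intertwining the shifts. Such an operator is a constant unitary $U$. Composing the identity $\widetilde{Wf}=U\widetilde f$ with $\gamma$ gives $U\rho(\gamma)\widetilde f=\rho'(\gamma)U\widetilde f$. The vectors $\widetilde f(0)$ are dense in $\fF$, and therefore $U$ is flat.
\end{proof}

\begin{cor}\label{irr}
The $n$-isometry of $(R,\varphi,E,\fM)$ is irreducible if and only if $0$ and $I$ are the only flat orthogonal projections of $E$ which leave $\fM$ invariant.
\end{cor}

\begin{proof}
Such a projection restricts to a reducing projection on $\fM$, and a flat map is determined by its restriction to $\fM$. Conversely, if $Q$ is a reducing projection, apply Theorem \ref{main}(2) to the unitary operator $I-2Q$.
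\end{proof}

The construction also shows that $\fM$ is a large part of $H^2(E)$.

\begin{cor}\label{cond}
Let $(R,\varphi,E,\fM)$ be a model quadruple.
\begin{enumerate}
\item If $\chi$ is inner and $\chi(\pi)P$ is bounded, then $\chi(\pi)H^2(E)\subset\fM$. In particular, $\theta(\pi)H^2(E)\subset\fM$.
\item If $\delta(z)\ne0$, the operators $\Theta_j(z)$ are simultaneously similar to the operators $\bigoplus_{\pi(p)=z}\varphi_j(p)I_{E_p}$. In particular, $V_1$ has multiplicity $\sum_kd_kr_k$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}(2) we may assume that $\fM$ is the range of the isometry in \eqref{J}, constructed with the given $\chi$. The functions $\Psi$ define contractions $\Psi(p):E_p\to\fE$ which depend holomorphically on $p$. We have $P\Psi=\Psi$, since $\widetilde P$ fixes the generators of $\fN$. For $f\in H^2(E)$ set
\[
x(z)=\sum_{\pi(p)=z}\Psi(p)f(p).
\]
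This function is holomorphic and $\|x(z)\|^2\le d\,u_f(z)$, so $x\in H^2(\fE)$. By \eqref{res}, $P(p)x(\pi(p))=\Psi(p)f(p)$. Thus $Jx=\chi(\pi)f$, which proves (1).

For (2), consider the evaluation map $\fM\to\bigoplus_{\pi(p)=z}E_p$. It is onto by (1) and Lemma \ref{interp} below, whose proof does not use this section. If $f$ is in its kernel, then $g=f/(\pi-z)$ is in $H^2(E)$, and both $(\pi-z)g$ and $\theta(\pi)g$ are in $\fM$. Since $\theta(z)\ne0$, it follows that $g\in\fM$. Thus evaluation is an isomorphism on $\fM/(\pi-z)\fM\cong\fE$, and \eqref{G} gives the similarity.
\end{proof}

\section{Outer Subspaces}

It remains to determine which pairs $(E,\fM)$ occur over a given spectral surface. For this we need a supply of bounded sections.

\begin{lem}\label{interp}
Let $E$ be a flat unitary bundle over a spectral surface.
\begin{enumerate}
\item If $z=\pi(p)$ is not a branch value and $v\in E_p$, there is a holomorphic section $f$ such that $\sup_R\|f\|\le\|v\|$, $f(p)=B(z)v$, and $f$ vanishes on the rest of $\pi^{-1}(z)$.
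\item Arbitrary jets of finite order at finitely many points of $R$ are attained by a bounded holomorphic section.
\end{enumerate}
\end{lem}

\begin{proof}
We work on the component of $p$ and extend sections by zero. Composing $\pi$ and $\tau$ with automorphisms of $\D$, we may assume that $\pi(p)=0$ and $\tau(0)=p$; here $0$ is allowed to be a branch value. Identify $E_p$ with $\fF$, and let $e$ be the order of the zero of $b$ at $0$. Let $B_0$ be the Blaschke product with simple zeros at $0$ and at the branch values. For integers $N\ge0$ and $1\le l\le Ne+1$, set
\begin{align*}
F(\lambda)&=B_0(w)w^N\sum_{\gamma\in\Gamma}\frac{\rho(\gamma)^*v}{b'(\gamma(\lambda))\gamma(\lambda)^l}\\
&=\frac{B_0(w)w^N}{b'(\lambda)}\sum_{\gamma\in\Gamma}\frac{\gamma'(\lambda)}{\gamma(\lambda)^l}\rho(\gamma)^*v,\qquad w=b(\lambda).
\end{align*}

Suppose that $B_0(w)\ne0$. The Schwarz lemma and Littlewood's inequality give
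\[
|\gamma(\lambda)|\ge|w|,\qquad\sum_\gamma(1-|\gamma(\lambda)|^2)\le2\sum_\gamma\log\frac1{|\gamma(\lambda)|}\le2\log\frac1{|w|}.
\]
The pseudohyperbolic disk with center $w$ and radius $|B_0(w)|$ contains no branch value. Hence $b$ has an inverse branch on this disk which sends $w$ to $\gamma(\lambda)$. The Schwarz--Pick lemma, applied to this branch, yields
\[
\frac{|B_0(w)|}{|b'(\gamma(\lambda))|}\le\frac{1-|\gamma(\lambda)|^2}{1-|w|^2}.
\]
Together these estimates give
\begin{equation}\label{est}
\|F(\lambda)\|\le\|v\|\,|w|^{N-l}\,\frac{2\log(1/|w|)}{1-|w|^2}.
\end{equation}

They also show that $\sum|\gamma'|$ converges at one point, and hence locally uniformly in $\D$. The second series in the definition of $F$ is therefore meromorphic, with poles only on the orbit of $0$, and with principal part $\lambda^{-l}v$ at $0$. The factor in front of it is holomorphic, and it vanishes to order exactly $Ne'+1$ at a zero of $b$ of order $e'$. Thus $F$ is holomorphic. The first series shows that $F\circ\gamma=\rho(\gamma)F$, so $F$ is the lift of a section $f$. The right hand side of \eqref{est} tends to $\|v\|$ as $|w|\to1$. Since $\pi$ is proper, the maximum principle gives $\sup_R\|f\|\le\|v\|$.

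For (1), take $N=0$ and $l=1$. Then $f$ vanishes on the rest of the fiber, and $f(p)=B_0'(0)v$ with $|B_0'(0)|=|B(0)|$. A unimodular multiple of $f$ is the required section.

In general, the leading term of $F$ at $0$ is $c\lambda^{Ne+1-l}v$, with $c\ne0$ independent of $v$, and $f$ is divisible by $\pi^N$ at the other points of the fiber. Varying $p$, $l$ and $v$ and taking sums, we obtain all jets modulo $\pi^N$ along this fiber. Different fibers are combined by multiplying with polynomials in $\pi$. This proves (2).
\end{proof}

\begin{prop}\label{all}
For every flat unitary bundle $E$, the space $H^2(E)$ is outer.
\end{prop}

\begin{proof}
On each component, the lifts of $H^2(E)$ generate a nonzero shift invariant subspace $\Phi H^2(\fF')$ of $H^2(\fF)$, with $\Phi$ inner. This subspace is preserved by the maps $F\mapsto\rho(\gamma)^*F\circ\gamma$. Hence $\Phi\circ\gamma=\rho(\gamma)\Phi\rho'(\gamma)^*$ for a unitary representation $\rho'$. We obtain a contractive holomorphic bundle map $\Phi:E'\to E$ which maps $H^2(E')$ bijectively onto $H^2(E)$ and preserves supremum norms.

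Suppose that $z=\pi(p)$ is not a branch value and $\Phi(p)v'=0$. Let $f'$ be the section of $E'$ given by Lemma \ref{interp}(1) for $v'$. Then $\Phi f'$ vanishes on $\pi^{-1}(z)$, so $\Phi f'=(\pi-z)\Phi f''$ with $f''\in H^2(E')$. Thus $f'=(\pi-z)f''$, and $v'=0$. Applying the same lemma to $E$, we see that $\Phi(p)$ is also onto, and
\[
\|\Phi(p)^{-1}\|\le1/|B(z)|.
\]
Therefore $\Phi^{-1}$ is meromorphic on $R$. It has no poles, because $\Phi^{-1}f$ is holomorphic for all $f\in H^2(E)$, and the value of $f$ at any one point is arbitrary.

The function $z\mapsto\max_{\pi(p)=z}\log\|\Phi(p)^{-1}\|$ is now nonnegative and subharmonic in $\D$, and it is dominated by $-\log|B|$. The means of $\log|B|$ over $r\T$ tend to zero, so this function vanishes. Hence $\Phi^{-1}$ is bounded, and $\Phi H^2(\fF')=H^2(\fF)$.
\end{proof}

Fix a Blaschke product $\beta$. Let $\fJ_p$ be the space of germs of holomorphic sections at $p$, modulo those divisible by $\beta(\pi)$. In a local coordinate $y$ centered at $p$, this is $E_p[y]/(y^\nu)$, where $\nu$ is the order of $\beta(\pi)$ at $p$. We will use the following observation.
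\begin{itemize}
\item[($*$)] If a subspace $\fG\subset\fJ_p$ is invariant under multiplication by $y$, and the constant terms of its elements are dense in $E_p$, then $\fG=\fJ_p$.
\end{itemize}
Indeed, descending induction on $i$ shows that $y^i\fJ_p\subset\fG$.

For a zero $a$ of $\beta$, let $j_a:H^2(E)\to\bigoplus_{\pi(p)=a}\fJ_p$ be the natural map. It is continuous, and it is onto by Lemma \ref{interp}.

\begin{lem}\label{jets}
${}$
\begin{enumerate}
\item The map $\fM\mapsto(j_a\fM)_a$ is a bijection from the $\pi$-invariant subspaces of $H^2(E)$ containing $\beta(\pi)H^2(E)$ onto the families of $\pi$-invariant subspaces $\fG_a\subset\bigoplus_{\pi(p)=a}\fJ_p$. Its inverse is given by $\fM=\{f:j_af\in\fG_a\text{ for all }a\}$.
\item If such a subspace $\fM$ is invariant under $H^\infty(R)$ and its values are dense in every fiber, then $\fM=H^2(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
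Write $\beta=\beta_a\beta^a$, where $\beta_a$ collects the factors vanishing at $a$. The kernel of $j_a$ is $\beta_a(\pi)H^2(E)$. Choose a polynomial multiple $\varepsilon_a$ of $\beta^a$ such that $\beta_a$ divides $1-\varepsilon_a$.

Suppose that $j_af$ is in the closure of $j_a\fM$. By the open mapping theorem, $f$ is in the closure of $\fM+\beta_a(\pi)H^2(E)$, and so $\beta^a(\pi)f\in\fM$. Hence $j_af=j_a(\varepsilon_a(\pi)f)\in j_a\fM$, and $j_a\fM$ is closed. If $j_af\in j_a\fM$ for all $a$, then the weak$^*$ closed ideal $\{h\in H^\infty:h(\pi)f\in\fM\}$ contains $\beta$ and every $\beta^a$. These functions have no common inner divisor, so $f\in\fM$.

Conversely, let $\fM$ be defined by a family $(\fG_a)$. If $j_af\in\fG_a$ for one value of $a$, then $\varepsilon_a(\pi)f\in\fM$. Thus $j_a\fM=\fG_a$, and (1) is proved.

In (2), Lemma \ref{interp} for the trivial line bundle shows that $j_a\fM$ is invariant under all scalar jets. It is therefore a direct sum of subspaces of the spaces $\fJ_p$, and ($*$) applies to each summand.
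\end{proof}

This leads to a description of outer subspaces which does not mention the universal cover.

\begin{prop}\label{beur}
An invariant subspace $\fM\subset H^2(E)$ is outer if and only if $H^\infty(R)\fM$ has dense span in $H^2(E)$.
\end{prop}

\begin{proof}
Let $\fM_1$ be the closed span of $H^\infty(R)\fM$. The lifts of $\fM$ and of $\fM_1$ generate the same shift invariant subspaces, so sufficiency follows from Proposition \ref{all}.

If $\fM$ is outer, then $(R,\varphi,E,\fM_1)$ is a model quadruple; let $P$ be its idempotent function. Multiplication by $g\in H^\infty(R)$ on $\fM_1$ commutes with the shift and has norm at most $\|g\|_\infty$. By \eqref{lag}, its symbol is $\sum_{\pi(p)=z}g(p)P(p)$ when $\delta(z)\neq0$. Choosing $g$ as in Lemma \ref{interp}(1), we obtain $\|B(\pi(p))P(p)\|\le1$. Corollary \ref{cond}(1) gives $B(\pi)H^2(E)\subset\fM_1$, and Lemma \ref{jets}(2) gives $\fM_1=H^2(E)$.
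\end{proof}

Call a point $\xi\in\varphi(R)$ \emph{regular} if $\varphi^{-1}(\xi)$ is a single point at which $d\varphi\ne0$, and \emph{singular} otherwise. At a singular point we have $\theta(\xi_1)=0$.

Assume now that $t$ can be chosen so that $\theta$ is a Blaschke product, and fix this choice. Take $\beta=\theta$ above, and let $j_\xi$ be the natural map from $H^2(E)$ to
\[
\fJ_\xi=\bigoplus_{\varphi(p)=\xi}\fJ_p.
\]
A \emph{gluing condition} at a singular point $\xi$ is a subspace $\fG_\xi\subset\fJ_\xi$ which is invariant under $\varphi_1,\dots,\varphi_n$ and whose values at each $p\in\varphi^{-1}(\xi)$ are dense in $E_p$.

\begin{thm}\label{glue}
Assume that $\theta$ is a Blaschke product, and let $E$ be any flat unitary bundle. The formula
\[
\fM=\{f\in H^2(E):j_\xi f\in\fG_\xi\text{ for every singular point }\xi\}
\]
gives a bijection between families of gluing conditions and outer invariant subspaces. If there are no singular points, the unitary equivalence classes of $n$-isometries with spectral surface $(R,\varphi)$ correspond bijectively to the equivalence classes of flat unitary bundles over $R$.
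\end{thm}

\begin{proof}
An outer invariant subspace $\fM$ contains $\theta(\pi)H^2(E)$, so it is determined by the spaces $j_a\fM$. On $\fJ_\xi$ each $\varphi_j-\xi_j$ is nilpotent. Hence the projections of $\bigoplus_{\xi_1=a}\fJ_\xi$ onto its summands are polynomials in $\varphi$, and $j_a\fM=\bigoplus_{\xi_1=a}j_\xi\fM$. At a singular point, $j_\xi\fM$ is a gluing condition. At a regular point some $\varphi_j-\xi_j$ is a local coordinate, and ($*$) gives $j_\xi\fM=\fJ_\xi$. Thus $\fM$ has the stated form.

Conversely, a family of gluing conditions defines an invariant subspace $\fM$ containing $\theta(\pi)H^2(E)$. By Lemma \ref{jets}(1), $j_\xi\fM$ equals $\fG_\xi$ at singular points and $\fJ_\xi$ at regular points. Together with Lemma \ref{interp}, these facts show that the values of $\fM$ are dense in every fiber. Lemma \ref{jets}(2) applies to the closed span of $H^\infty(R)\fM$, so $\fM$ is outer by Proposition \ref{beur}. The last assertion follows from Theorem \ref{main}.
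\end{proof}

\begin{example}
Let $\beta$ be a Blaschke product with $\nu$ zeros, all simple, where $1\le\nu\le\infty$. Consider the bi-isometries for which $V_1$ is a shift and $V_2^2=\beta(V_1)$. Their spectral surface is $\{(z,w)\in\D^2:w^2=\beta(z)\}$. It is connected, it has no singular points, and $\delta=4\beta$ for $t=w$. These bi-isometries are therefore classified by the unitary representations of the free group on $\nu-1$ generators. The irreducible ones correspond to irreducible representations, and the multiplicity of $V_1$ is twice the dimension of the representation.
\end{example}

\begin{example}\label{sing}
The hypothesis on $\theta$ in Theorem \ref{glue} cannot be dropped. Let $\sigma$ be a nonconstant singular inner function, and let $R$ consist of two disks, with $\varphi=(z,\sigma)$ on one and $\varphi=(z,-\sigma)$ on the other. There are no singular points. However, $\{(f,g):f-g\in\sigma H^2\}$ is a proper invariant subspace of $H^2\oplus H^2$, and it is outer because it contains $(1,1)$.
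\end{example}

\section{Multi-Isometries of Finite Multiplicity}

The phenomenon in Example \ref{sing} is ruled out by polynomial equations.

\begin{lem}\label{alg}
Assume that $V_1$ is a shift and that each pair $(V_1,V_j)$ is annihilated by a nonzero polynomial. Then $R$ is the interior of a compact bordered surface, each $\varphi_j$ extends holomorphically across the border and is unimodular on it, and $\theta$ is a finite Blaschke product.
\end{lem}

\begin{proof}
By \eqref{res}, each $\varphi_j$ is an algebraic function of $\pi$. Hence $\delta$ is a nonzero algebraic function, and it has finitely many zeros in $\D$. Over some annulus $r<|z|<1$, the covering $\pi$ is therefore a finite disjoint union of maps $y\mapsto y^e$ between annuli. Attaching the circles $|y|=1$ produces a compact bordered surface.

On each of these annuli $\varphi_j$ is a bounded algebraic function of $y$, and its Puiseux expansions show that it extends continuously to $|y|=1$. We have $|\varphi_j|\le1$, and $\|\varphi_j\|=\|1\|$ in the Hardy space of the trivial line bundle. Thus $|\varphi_j|=1$ on the border. By reflection, the $\varphi_j$ extend meromorphically to the double of $R$. It follows that $\delta$ is rational, and so $\theta$ is a finite Blaschke product.
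\end{proof}

In particular, Theorems \ref{main} and \ref{glue} classify all algebraic pairs of shifts, of finite or infinite multiplicity. They also solve the problem of \cite{BDF}. Recall that an $n$-isometry is the direct sum of a commuting unitary tuple and a tuple whose product is a shift, so only the second summand needs to be classified.

\begin{thm}\label{finite}
Consider the following data:
\begin{itemize}
\item[(i)] a compact bordered Riemann surface with interior $R=R_1\cup\dots\cup R_s$, each component having nonempty border, and functions $\varphi_1,\dots,\varphi_n$ which are holomorphic on $\overline R$, are unimodular on the border, and together separate the points of $R$ outside a finite set;
\item[(ii)] for each $k$, a unitary representation of the fundamental group of $R_k$, of dimension $1\le r_k<\infty$;
\item[(iii)] a gluing condition at each of the finitely many singular points of $\varphi(R)$.
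\end{itemize}
Form the bundle $E$, the space $H^2(E)$, and the finite-dimensional spaces $\fJ_\xi$ using $\pi=\varphi_1\varphi_2\cdots\varphi_n$. Let $V_j$ be multiplication by $\varphi_j$ on the subspace defined by \emph{(iii)}.
\begin{enumerate}
\item The $V_j$ are commuting isometries, their product is a shift of finite multiplicity, and
\[
\dim\ker V_j^*=\sum_kr_k\deg(\varphi_j|R_k).
\]
\item Every $n$-isometry whose product is a shift of finite multiplicity is unitarily equivalent to one of these.
\item Two sets of data give unitarily equivalent $n$-isometries if and only if there is a biholomorphic map $\iota:R\to R'$ with $\varphi'\circ\iota=\varphi$, covered by a flat unitary map $E\to E'$ which carries each $\fG_\xi$ onto $\fG'_\xi$.
\item The $n$-isometry is irreducible if and only if no flat orthogonal projection other than $0$ and $I$ leaves every $\fG_\xi$ invariant.
\end{enumerate}
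\end{thm}

\begin{proof}
Given (i), some $\varphi_j$ is nonconstant on each component, so $\pi$ is a proper branched covering of $\D$. On a component, each $\varphi_j$ is either a unimodular constant or a proper map onto $\D$, and hence its lift is inner. Thus $(R,(\pi,\varphi))$ is a spectral surface for $(n+1)$-isometries. As in Lemma \ref{alg}, $\delta$ is rational and $\theta$ is a finite Blaschke product. Since $\pi$ is a polynomial in $\varphi$, adjoining it does not affect singular points, invariant subspaces, or unitary equivalences. Assertions (3) and (4) now follow from Theorems \ref{main} and \ref{glue} and Corollary \ref{irr}.

The subspace defined by (iii) has finite codimension in $H^2(E)$. So $V_j$ has the same index as multiplication by $\varphi_j$ on $H^2(E)$. The range of the latter operator consists of the sections divisible by $\varphi_j$ at each of its zeros. By Lemma \ref{interp}(2), its codimension is $\sum_kr_k\deg(\varphi_j|R_k)$. This proves (1).

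For (2), consider the $(n+1)$-isometry $(V,V_1,\dots,V_n)$ with $V=V_1\cdots V_n$. When $V$ is represented as the shift on $H^2(\C^m)$, each $V_j$ is multiplication by a matrix polynomial of degree at most one (\cite{BCL}; see also \cite[Theorem 2.1]{BDF}). The Cayley--Hamilton theorem provides a nonzero polynomial annihilating $(V,V_j)$. Apply Theorem \ref{main}(1), Lemma \ref{alg} and Theorem \ref{glue}. The covering map is $\varphi_1\cdots\varphi_n$, so $\varphi$ is one-to-one off the finitely many fibers where $\delta$ vanishes. The ranks are finite by Corollary \ref{cond}(2).
\end{proof}

When $V_1$ is a shift of multiplicity one, Corollary \ref{cond} forces $R=\D$ and $\fM=H^2$. The only remaining invariants are the inner functions $\varphi_2,\dots,\varphi_n$, and we recover the classification in \cite{BDF}. The next example shows how gluing conditions appear just beyond the range treated there.

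\begin{example}
Suppose that $V_1$ is a shift, $V_2^2=V_1^2$, and $V_2\ne\pm V_1$. The spectral surface consists of two disks with $\varphi=(z,\pm z)$, and the bundle is a pair of spaces $\fF_\pm$. The origin is the only singular point. A gluing condition is invariant under $\varphi_1\pm\varphi_2$, so it contains all jets which vanish at the two centers. Hence
\[
\fM=\{(f,g)\in H^2(\fF_+)\oplus H^2(\fF_-):(f(0),g(0))\in\fG\},
\]
where $\fG\subset\fF_+\oplus\fF_-$ has dense projections on both summands. By Corollary \ref{irr}, the bi-isometry is irreducible exactly when the projections onto $\fG$ and $\fF_+$ form an irreducible pair. Such a pair acts in dimension at most two. The irreducible cases are therefore $\fF_\pm=\C$ and $\fG=\C(1,c)$, and the number $c>0$ is a complete invariant. The example at the end of \cite{BDF} corresponds to $c=1$, through the map $(f,g)\mapsto(f+zg,f-zg)/\sqrt2$.
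\end{example}

\section{Virtual Unitary Equivalence}

We conclude by showing that, if restriction to invariant subspaces is allowed, only the spectral surface and the ranks remain as invariants.

\begin{thm}\label{virt}
Let $(V_j)$ and $(V_j')$ be $n$-isometries such that $V_1$ and $V_1'$ are shifts of finite multiplicity. The following are equivalent.
\begin{enumerate}
\item Each tuple is unitarily equivalent to a restriction of the other to an invariant subspace.
\item There are injective bounded operators intertwining the tuples in both directions.
\item The tuples have the same spectral surface and the same ranks $r_k$.
\end{enumerate}
If all the spaces $\ker V_j^*$ and $\ker V_j'^*$ are finite dimensional, then the subspaces in \emph{(1)} can be chosen to have finite codimension.
\end{thm}

\begin{proof}
Clearly (1) implies (2). An injective intertwining operator is multiplication by a matrix function which is injective over $\K$. Thus (2) implies that $V_1$ and $V_1'$ have the same multiplicity, and that $(\Theta_j(z))$ and $(\Theta'_j(z))$ are similar for $z$ outside a discrete set. Now (3) follows from the uniqueness argument in Lemma \ref{surface} and from Corollary \ref{cond}(2).

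Assume (3), so that both tuples act on $H^2(\C^m)$. By symmetry, it suffices to find an inner function in the first of the $\K$-vector spaces
\begin{align*}
\cX&=\{X\in M_m(\K):X\Theta_j=\Theta_j'X\text{ for all }j\},\\
\cY&=\{Y\in M_m(\K):Y\Theta'_j=\Theta_jY\text{ for all }j\}.
\end{align*}
Let $\cX(z)$ and $\cY(z)$ be the spaces of matrices which solve these equations at the point $z$. Consideration of minors shows that a basis of $\cX$ or $\cY$ evaluates to a basis of $\cX(z)$ or $\cY(z)$ outside a discrete subset of $\D$, and almost everywhere on $\T$. When $\delta(z)\ne0$, Corollary \ref{cond}(2) shows that $\cX(z)$ contains invertible matrices and that $\tr(XY)$ is a nondegenerate pairing of $\cX(z)$ with $\cY(z)$. The pairing of $\cX$ with $\cY$ is therefore nondegenerate as well. For almost every $\zeta\in\T$, the space $\cX(\zeta)$ consists of the block diagonal matrices relative to two orthogonal decompositions into joint eigenspaces. Hence $\cY(\zeta)=\{X^*:X\in\cX(\zeta)\}$, and the operator norm on $\cX(\zeta)$ is dual to the trace norm $\|\cdot\|_1$ on $\cY(\zeta)$.

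Apply the Beurling--Lax--Halmos theorem to $\cX\cap H^2(M_m)$, with the Hilbert--Schmidt norm. We obtain a basis $X_1,\dots,X_N$ of $\cX$, with orthonormal boundary values, such that the bounded elements of $\cX$ form the space $\cX^\infty=\sum H^\infty X_i$. The dual basis $Y_1,\dots,Y_N$ of $\cY$ satisfies $Y_i(\zeta)=X_i(\zeta)^*$ almost everywhere. Fix $z_0\in\D$ with $\delta(z_0)\ne0$ at which both bases evaluate to bases.

By a normal family argument, there is a function $\Omega$ which maximizes $|\det X(z_0)|$ over the unit ball of $\cX^\infty$ in the supremum operator norm. The maximum is positive. Set
\[
\ell(X)=\tr(\Omega(z_0)^{-1}X(z_0)),\qquad X\in\cX^\infty.
\]
Differentiation along the segment from $\Omega$ to $X$ gives $\operatorname{Re}\ell(X)\le m=\ell(\Omega)$ on the unit ball. Thus $\|\ell\|=m$.

Consider the space $\sum L^1Y_i$ with the norm $\int\|Y\|_1\,d\mu_{z_0}$. Under the pairing $\int\tr(XY)\,d\mu_{z_0}$, its dual is $\sum L^\infty X_i$ with the supremum operator norm. The annihilator of $\{\sum k_iY_i:k_i\in H^1,\ k_i(z_0)=0\}$ is $\cX^\infty$. The Hahn--Banach theorem therefore gives
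\[
\inf\Big\{\int_\T\Big\|\sum k_iY_i\Big\|_1d\mu_{z_0}:k_i\in H^1,\ k_i(z_0)=\ell(X_i)\Big\}=m.
\]
This infimum is attained. Indeed, by Koml\'os's theorem \cite{Kom}, a bounded sequence in $L^1$ has a subsequence all of whose further subsequences have almost everywhere convergent arithmetic means. So there is a minimizing sequence whose coefficients converge almost everywhere. Being bounded in $L^1$, they converge in $H^{1/2}$. Their limits lie in $H^{1/2}\cap L^1=H^1$ and have the prescribed values at $z_0$, and Fatou's lemma applies.

Let $Y=\sum k_iY_i\in\cY$ be a minimizer. Since $\Omega(z_0)^{-1}\in\cY(z_0)$, we have $Y(z_0)=\Omega(z_0)^{-1}$. Thus $\det Y$ is a nonzero element of $\K$, and $Y(\zeta)$ is invertible almost everywhere. Moreover,
\[
m=\ell(\Omega)=\int_\T\tr(\Omega Y)\,d\mu_{z_0}\le\int_\T\|Y\|_1\,d\mu_{z_0}=m.
\]
Hence $\tr(\Omega U|Y|)=\tr|Y|$ almost everywhere, where $Y=U|Y|$ is the polar decomposition. As $|Y|$ is invertible and $\Omega U$ is a contraction, this forces $\Omega U=I$. We conclude that $\Omega$ is inner, which proves (1), and also that $\Omega Y=|Y|$ on $\T$.

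Finally, suppose that all the kernels are finite dimensional. Then $\Theta_j$ and $\Theta_j'$ are finite Blaschke--Potapov products, hence rational. So $\cX$ has a basis of matrix polynomials $Z_i$, whose dual basis $W_i\in\cY$ is rational. We have $Y=\sum\tr(Z_iY)W_i$, and $\tr(Z_iY)\in H^1$ because $Z_i\in\cX^\infty$. Since $Y$ is integrable on $\T$, Smirnov's theorem gives a finite Blaschke product $\beta$ such that $\beta Y$ has entries in $H^1$.

The matrix $\Omega Y$ is selfadjoint on $\T$, so each of its entries $g$ satisfies $\beta g\in H^1$ and $\beta\bar g\in H^1$. If $c$ is the numerator of $\beta$, then $|c|^2g$ is a trigonometric polynomial, and so $g$ is rational. Thus $\det\Omega\cdot\det(\beta Y)$ is a nonzero rational function, while $\det(\beta Y)\in H^{1/m}$. It follows that the inner function $\det\Omega$ is a finite Blaschke product. The subspace $\Omega H^2(\C^m)$ contains $(\det\Omega)H^2(\C^m)$, and therefore has finite codimension.
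\end{proof}

Virtually similar tuples satisfy condition (2), so we obtain the answer to the question in \cite{T2}.

\begin{cor}\label{timko}
Two $n$-tuples of commuting shifts of finite multiplicity are virtually similar if and only if they are virtually unitarily equivalent.
\end{cor}

\end{document}
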